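\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\tS}{\widetilde S}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\tF}{\widetilde F}
\newcommand{\hF}{\widehat F}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
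\newcommand{\hg}{\hat g}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Amenable groups of mapping classes of circle bundles]{Nielsen realization for amenable groups on circle bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Nielsen realization problem, up to finite index, for amenable groups of mapping classes of a circle bundle over a closed hyperbolic surface that contain a lift of a pseudo-Anosov class. Such a group is realized by homeomorphisms exactly when the pseudo-Anosov class acts hyperbolically on the vertical twists in the group. In particular, each of these $3$-manifolds has two commuting mapping classes whose nontrivial powers never have commuting representatives. The obstruction persists on every compact manifold whose fundamental group surjects onto that of the bundle.
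\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold. A subgroup $A$ of the mapping class group $\pi_0\Homeo(M)$ is \textbf{realized} if the projection $\Homeo(M)\to\pi_0\Homeo(M)$ has a homomorphic section over $A$. It is \textbf{virtually realized} if a subgroup of finite index is realized. The task of deciding which groups are realized is the \textbf{generalized Nielsen realization problem}; see \cite{MT} for a survey.

On a surface, every finite group is realized by Kerckhoff's theorem \cite{Ker}, while large groups often are not. In high genus, Morita \cite{Mor} ruled out smooth realizations of all finite index subgroups, and Markovic \cite{Mar} ruled out topological realizations of the whole group (see also \cite{CS}). Bestvina, Church and Souto \cite{BCS} treated surface braid groups. Amenable groups, on the other hand, cause no difficulty up to finite index. An amenable group of mapping classes of a closed hyperbolic surface is virtually abelian \cite{Iva,McC}. It therefore lies virtually in a free abelian group generated by classes with disjoint supports \cite{BLM}, and is virtually realized. We study the corresponding problem one dimension higher.

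\begin{question}\label{Q:main}
{\it Let $M$ be a closed $3$-manifold. Which amenable subgroups of $\pi_0\Homeo(M)$ are virtually realized?}
\end{question}

The question contains two problems:
\begin{enumerate}
\item is there any obstruction at all, for instance for two commuting classes?
\item if there is, can the virtually realized groups be characterized?
\end{enumerate}

We consider circle bundles $X$ over a closed surface $S$ of genus at least $2$. The realization problem for subgroups of $\Mod(X)$ is formulated by Al Beaini, Chen and Tshishiku in \cite{ACT}, which is the closest earlier work. Chen and Tshishiku \cite{CT} determined when the surjection $\Mod(X)\to\Mod(S)$ splits, and in \cite{ACT} it is shown that in many cases the resulting copies of $\Mod(S)$ are not realized. In contrast, $\Mod(S)$ does act by homeomorphisms on the unit tangent bundle of $S$. Souto \cite{Sou} proved that in high genus this action, extended to orientation reversing classes, is not homotopic to a smooth action. For finite groups acting on $3$-manifolds see \cite{RS,Zim}, and for the present state of the subject see \cite{Survey}. These results concern either finite groups or groups with free subgroups, and say nothing about Question \ref{Q:main}.

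In this paper we answer the first problem affirmatively on every such $X$, and we solve the second for all groups that contain a lift of a pseudo-Anosov class. The answer is dynamical: a certain integer matrix has to be hyperbolic. Sufficiency comes from the semiconjugacy of Franks \cite{Fra}, which was applied to pseudo-Anosov maps by Fathi \cite{Fat}. The new part is necessity. Its difficulty is that the homeomorphisms in a realization need not preserve any fibration, so there is no induced action on $S$ to work with. We show instead that a very large vertical twist moves each point of the universal cover, along the fibers, by an amount that records the homological position of the point. An eigenvalue of modulus one then forces a bound on homological displacement which no pseudo-Anosov map satisfies.

We fix the following notation.

\begin{notation}\label{N:main}
Let $S$ be a closed oriented surface of genus at least $2$, let $\T=\R/\Z$, and let $p:X\to S$ be a principal $\T$-bundle of arbitrary Euler number. Put $\Pi=\pi_1X$ and $\Lambda=\pi_1S$, and let $z\in\Pi$ be the class of the fiber. We write $\Mod(X)$ for the finite index subgroup of $\pi_0\Homeo(X)$ that fixes $z$ and the orientation of $X$.
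\end{notation}

\subsection{Main theorems}
There is an exact sequence
\begin{equation}\label{E:exact}
1\to H^1(S;\Z)\to\Mod(X)\to\Mod(S)\to1,
\end{equation}
whose kernel consists of the \textbf{vertical twists} (see Section \ref{S:circle}). Our obstruction does not use the topology of $X$ beyond its fundamental group. To express this, we view $\Mod(X)$ as a subgroup of $\Out(\Pi)$ and allow the action to take place on another space.

\begin{definition}\label{D:model}
A \textbf{model} is a compact connected manifold or polyhedron $Y$, of any dimension, together with a surjection $\pi_1Y\to\Pi$. Let $\tY$ be the associated cover, with deck group $\Pi$. A homeomorphism of $Y$ \textbf{represents} $\Psi\in\Out(\Pi)$ if it has a lift to $\tY$ that normalizes $\Pi$ and induces an automorphism in the class $\Psi$. A group $A\le\Mod(X)$ is \textbf{realized on $Y$} if it acts on $Y$ so that each element is represented by the corresponding homeomorphism.
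\end{definition}

For $Y=X$ this is the usual notion. Other models are $X\times N$ for a compact connected manifold $N$, and $X\#N$ for a closed connected $3$-manifold $N$.

\begin{theorem}\label{T:main}
Let $X$ be as in Notation \ref{N:main} and let $A\le\Mod(X)$ be amenable. Assume that some $\Phi\in A$ projects to a pseudo-Anosov class $\phi\in\Mod(S)$, and put $V=A\cap H^1(S;\Z)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi^*$ has no eigenvalue of modulus one on $V\otimes\R$,
\item $A$ is virtually realized by homeomorphisms of $X$ that commute with $\T$,
\item $A$ is virtually realized on $X$,
\item $A$ is virtually realized on some model.
\end{enumerate}
When these conditions hold, the finite index subgroup $\langle V,\Phi\rangle$ is realized on $X$.
\end{theorem}

The case of the eigenvalue $1$ settles the first half of Question \ref{Q:main}.

\begin{theorem}\label{T:commuting}
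For every $X$ as in Notation \ref{N:main} there are classes $\Phi,\Psi\in\Mod(X)$, generating a copy of $\Z^2$, with the following property. For all nonzero integers $k$ and $l$, a homeomorphism representing $\Phi^k$ never commutes with a homeomorphism representing $\Psi^l$, on $X$ or on any other model.
\end{theorem}

A fiber bundle is \textbf{topologically flat} if it is the suspension of an action of the fundamental group of the base by homeomorphisms of the fiber.

\begin{corollary}\label{C:flat}
There is a smooth $X$-bundle $E$ over the $2$-torus, with injective monodromy, such that no pullback of $E$ to a finite cover of the torus is fiber homotopy equivalent to a topologically flat bundle with compact manifold fibers.
\end{corollary}

\begin{remark}
Theorem \ref{T:main} gives a necessary condition for an arbitrary group $\Gamma\le\Mod(X)$ to be realized: each pseudo-Anosov class in the image of $\Gamma$ must act hyperbolically on $\Gamma\cap H^1(S;\Z)$. In particular $\Mod(X)$ is not virtually realized, even when $X$ is the unit tangent bundle. The condition is not detected by abelian subgroups, see Example \ref{Ex:Salem}.
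\end{remark}

\begin{remark}
Two cases of the problem for circle bundles remain open. We do not treat amenable groups whose image in $\Mod(S)$ contains no pseudo-Anosov class. Also, the realizations that we construct are only continuous, and we do not decide which groups satisfying (i) are realized by diffeomorphisms.
\end{remark}

\section{Preliminaries and reductions}

For a real or complex function $\beta$ on a set $B$, we write $\osc_B\beta$ for the diameter of $\beta(B)$. We fix a Euclidean norm $|\cdot|$ on $H^1(S;\R)$ and extend it to $H^1(S;\C)$.

\subsection{Mapping classes of circle bundles}\label{S:circle}
The center of $\Pi$ is the infinite cyclic group $\langle z\rangle$, and $\Pi/\langle z\rangle=\Lambda$. Since $X$ is Haken, $\pi_0\Homeo(X)\cong\Out(\Pi)$ by Waldhausen's theorem \cite{Wal}. For the sequence \eqref{E:exact} see \cite{CT}. A class $v\in H^1(S;\Z)$ corresponds to the automorphism
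\[
\tau_v(\gamma)=\gamma z^{v(\gamma)},\qquad\gamma\in\Pi,
\]
where $v$ is evaluated on the image of $\gamma$ in $\Lambda$. If $u:S\to\T$ is a continuous map in the homotopy class $v$, then $v$ is represented by the \textbf{gauge transformation} $G_u(x)=x\cdot u(p(x))$.

\begin{lemma}\label{L:bundlemap}
Let $\Phi\in\Mod(X)$ and let $f$ be a homeomorphism representing its image $\phi\in\Mod(S)$. Then $\Phi$ is represented by a $\T$-equivariant homeomorphism $F$ covering $f$, which can be taken to be a diffeomorphism if $f$ is one. For every $u:S\to\T$,
\begin{equation}\label{E:gauge}
F^{-1}G_uF=G_{u\circ f}.
\end{equation}
In particular $\Phi^{-1}v\Phi=\phi^*v$ for $v\in H^1(S;\Z)$.
\end{lemma}

\begin{proof}
The bundles $f^*X$ and $X$ have the same Euler number, so some equivariant homeomorphism covers $f$. By \eqref{E:exact} its class differs from $\Phi$ by a vertical twist, which we correct by a smooth gauge transformation. Equation \eqref{E:gauge} follows from equivariance.
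\end{proof}

\subsection{Pseudo-Anosov maps}\label{S:pA}
Let $f$ be a pseudo-Anosov homeomorphism of $S$ with stretch factor $\lambda>1$ and mapping class $\phi$. There is a flat metric on $S$ with finitely many cone points, of angles at least $3\pi$, in whose charts $f$ has linear part $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. We use the following standard facts \cite{FLP,Str}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The lifted metric $d$ on the universal cover $\tS$ is CAT(0). Its geodesics are the paths that are straight away from cone points and make angles at least $\pi$ on both sides at cone points.
\item\label{P2} There is no vertical saddle connection and no closed vertical leaf. For every straight segment $J\subset S$ that is not vertical there is $\ell>0$ such that a dense set of points of $S$ can be joined to $J$ by vertical paths of length at most $\ell$.
\end{enumerate}
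The map $f$ preserves the flat area $m$, which we normalize to be a probability measure. Since $f^{\pm1}$ is $\lambda$-Lipschitz, it multiplies the length of a loop by at most $\lambda$. Hence there is $C$ such that, on $H^1(S;\R)$,
\begin{equation}\label{E:growth}
\|(\phi^*)^{\pm n}\|\le C\lambda^n,\qquad n\ge0.
\end{equation}

Let $\tf$ be a lift of $f$, and let $f_*$ be the automorphism of $\Lambda$ given by $f_*(\gamma)=\tf\gamma\tf^{-1}$. Linear maps take half-planes to half-planes, so by \ref{P1} the map $\tf$ takes geodesics to geodesics. It follows that the limits
\[
d_\pm(x,x')=\lim_{n\to\infty}\lambda^{-n}d(\tf^{\pm n}x,\tf^{\pm n}x')
\]
exist, and equal the horizontal and the vertical variation of the geodesic from $x$ to $x'$. They are pseudometrics, and
\begin{equation}\label{E:dpm}
d_\pm\le d\le d_++d_-,\qquad d_\pm(\tf^{\pm1}x,\tf^{\pm1}x')=\lambda\,d_\pm(x,x').
\end{equation}

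\subsection{Homological position and height}\label{S:height}
Fix a hyperbolic metric on $S$ and a base point in $\tS$. For $w\in H^1(S;\C)$ let $a_w:\tS\to\C$ be the primitive of the harmonic representative of $w$ that vanishes at the base point. It depends linearly on $w$ and is real when $w$ is real. All $\Lambda$-invariant length metrics on $\tS$ are quasi-isometric, so there is $C$ with
\begin{equation}\label{E:prim}
a_w(\gamma x)=a_w(x)+w(\gamma),\qquad |a_w(x)-a_w(x')|\le C|w|\,(d(x,x')+1).
\end{equation}

The universal cover $\tX$ is a principal $\R$-bundle over $\tS$, on which $z$ acts as translation by $1$. Fix a smooth connection on $X$ and lift it to $\tX$. Given $x,x'\in\tX$, transport $x$ to the fiber of $x'$ along the hyperbolic geodesic between their projections. Define the \textbf{relative height} $t(x,x')\in\R$ to be the translation that takes the resulting point to $x'$. The function $t$ is continuous, and for $\gamma\in\Pi$ and $k,l\in\Z$ we have
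\begin{equation}\label{E:t1}
t(\gamma x,\gamma x')=t(x,x'),\qquad t(z^kx,z^lx')=t(x,x')+l-k.
\end{equation}
There is also a constant $C_0$ such that
\begin{equation}\label{E:t2}
|t(x,x'')-t(x,x')-t(x',x'')|\le C_0.
\end{equation}
Indeed, the left side is the absolute value of the integral of the curvature over a geodesic triangle, and hyperbolic triangles have area less than $\pi$.

\subsection{Reduction to abelian-by-cyclic groups}

\begin{lemma}\label{L:reduction}
Let $A$, $\Phi$ and $V$ be as in Theorem \ref{T:main}. Then $\phi^*V=V$, and $\langle V,\Phi\rangle\cong V\rtimes\Z$ has finite index in $A$. Every finite index subgroup of $A$ contains a group $\langle V',\Phi^k\rangle$, where $k\geq1$, the group $V'$ has finite index in $V$, and $(\phi^k)^*V'=V'$.
\end{lemma}

\begin{proof}
The group $V$ is normal in $A$, so $\phi^*V=V$. The image of $A$ in $\Mod(S)$ contains no nonabelian free group, so it is virtually abelian by the Tits alternative \cite{Iva,McC}. An abelian subgroup of finite index contains a power of $\phi$, and the centralizer of a pseudo-Anosov class is virtually cyclic \cite{Iva}. Hence $\langle\phi\rangle$ has finite index in the image of $A$. Its preimage in $A$ is $\langle V,\Phi\rangle$. If $A'\le A$ has finite index, take $V'=A'\cap V$ and $k$ with $\Phi^k\in A'$.
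\end{proof}

\section{Realization: The hyperbolic case}

The construction in this section is that of Franks \cite{Fra}, read as a family of gauge transformations.

\begin{proposition}\label{P:positive}
Let $\Phi\in\Mod(X)$ project to a class $\phi$ of infinite order, and let $V\le H^1(S;\Z)$ satisfy $\phi^*V=V$. If $\phi^*$ has no eigenvalue of modulus one on $V\otimes\R$, then $\langle V,\Phi\rangle$ is realized by $\T$-equivariant homeomorphisms of $X$.
\end{proposition}

\begin{proof}
Let $f$ represent $\phi$, let $\tf$ be a lift, and let $F$ be given by Lemma \ref{L:bundlemap}. Let $U$ be the dual space of $V\otimes\R$ and let $T:U\to U$ be the transpose of $\phi^*$. Define $a:\tS\to U$ by $a(x)(v)=a_v(x)$. By \eqref{E:prim} the map $c=a\circ\tf-Ta$ is $\Lambda$-invariant, so it is a continuous function on $S$. Write $c=c^s+c^u$ according to the stable and unstable subspaces of $T$, and put
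\[
\eta=\sum_{j\ge0}T^{-j-1}c^u\circ f^{j}-\sum_{j\ge0}T^{j}c^s\circ f^{-j-1}.
\]
Both series converge uniformly, and $\eta\circ f-T\eta=-c$. Therefore $h=a+\eta$ satisfies $h\circ\tf=Th$.

For $v\in V$ the function $x\mapsto h(x)(v)$ descends modulo $\Z$ to a map $u_v:S\to\T$ in the homotopy class $v$. We have $u_{v+v'}=u_v+u_{v'}$ and $u_v\circ f=u_{\phi^*v}$. By \eqref{E:gauge}, the assignments $v\mapsto G_{u_v}$ and $\Phi\mapsto F$ define a homomorphism on $\langle V,\Phi\rangle\cong V\rtimes\Z$, which is the required section.
\end{proof}

\section{Obstruction: Estimates on the model}\label{S:model}

This section and the next prove the converse.

\begin{theorem}\label{T:negative}
Let $\Phi\in\Mod(X)$ project to a pseudo-Anosov class $\phi$, and let $V\le H^1(S;\Z)$ satisfy $\phi^*V=V$. If $\langle V,\Phi\rangle$ is realized on a model, then $\phi^*$ has no eigenvalue of modulus one on $V\otimes\R$.
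\end{theorem}

Let the realization on the model $Y$ be given by homeomorphisms $F$ and $g_v$, $v\in V$. Thus $g_vg_{v'}=g_{v+v'}$ and $F^{-1}g_vF=g_{\phi^*v}$. Suppose, for a contradiction, that
\[
\phi^*w=\zeta w,\qquad 0\ne w\in V\otimes\C,\qquad|\zeta|=1.
\]
Let $P\subset V\otimes\R$ be the real span of $\operatorname{Re}w$ and $\operatorname{Im}w$. It is $\phi^*$-invariant, and
\begin{equation}\label{E:P}
\sup_{n\in\Z}\|(\phi^*)^n|_P\|<\infty.
\end{equation}
We keep the notation of Section \ref{S:pA} for the pseudo-Anosov representative $f$ of $\phi$.

In Section \ref{S:lifts} we choose lifts. In Section \ref{S:disp} we show that twists close to $P$ move points a bounded distance across the fibers. In Section \ref{S:along} we compute how far they move points along the fibers, and conjugate the result by $F$.

\subsection{Lifting the action}\label{S:lifts}
Since $X$ is aspherical, the surjection $\pi_1Y\to\Pi$ is induced by a map $Y\to X$. Lift it to a $\Pi$-equivariant map $\kappa:\tY\to\tX$. For $y,y'\in\tY$ we write $t(y,y')=t(\kappa y,\kappa y')$, so that \eqref{E:t1} and \eqref{E:t2} hold on $\tY$.

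Put $\hY=\tY/\langle z\rangle$. The map $\kappa$ descends to a $\Lambda$-equivariant map $q:\hY\to\tS$, which is proper because $Y$ is compact. We also write $q$ for its composition with $\tY\to\hY$.

Call a lift $\tg$ of $g_v$ to $\tY$ \textbf{adapted} if $\tg\gamma\tg^{-1}=\tau_v(\gamma)$ for all $\gamma\in\Pi$. Adapted lifts exist, and two of them differ by a central element of $\Pi$, that is, by a power of $z$. They commute with $z$, so they all descend to the same homeomorphism $\hg_v$ of $\hY$, which commutes with $\Lambda$. A product of adapted lifts is adapted, so $v\mapsto\hg_v$ is a homomorphism.

Choose a lift $\tF$ of $F$ that induces on $\Lambda$ the same automorphism $f_*$ as $\tf$. It commutes with $z$ and descends to a homeomorphism $\hF$ of $\hY$. If $\tg$ is an adapted lift of $g_v$, then $\tF^{-1}\tg\tF$ is an adapted lift of $g_{\phi^*v}$. Hence
\begin{equation}\label{E:conj}
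\hF^{-n}\hg_v\hF^{n}=\hg_{(\phi^*)^nv},\qquad n\in\Z.
\end{equation}

\subsection{Displacement across the fibers}\label{S:disp}
The next lemma compares $\hF$ with $\tf$ in the manner of Handel's global shadowing \cite{Han}.

\begin{lemma}\label{L:disp}
For every $R>0$ there is $D(R)$ such that, if $v\in V$ and $\dist(v,P)\le R$, then $d(qy,q\hg_vy)\le D(R)$ for all $y\in\hY$.
\end{lemma}

\begin{proof}
The function $y\mapsto d(qy,q\hg_vy)$ is continuous and $\Lambda$-invariant, so its supremum $\delta(v)$ is finite. Since $\delta$ is subadditive on the lattice $V$, there is $C$ with $\delta(v)\le C|v|$. The functions $y\mapsto d(q\hF^{\pm1}y,\tf^{\pm1}qy)$ are also continuous and $\Lambda$-invariant, so they are bounded by some $\varepsilon$. By \eqref{E:dpm},
\[
\lambda\,d_\pm(qy,qy')\le d_\pm(q\hF^{\pm1}y,q\hF^{\pm1}y')+2\varepsilon.
\]
Iterating this inequality, we obtain for $n\geq0$
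\[
d_\pm(qy,qy')\le\lambda^{-n}d(q\hF^{\pm n}y,q\hF^{\pm n}y')+\frac{2\varepsilon}{\lambda-1}.
\]
Take $y'=\hg_vy$. By \eqref{E:conj} the first term on the right is at most $\lambda^{-n}\delta((\phi^*)^{\mp n}v)$. Write $v=w_0+r$ with $w_0\in P$ and $|r|\le R$. By \eqref{E:P} and \eqref{E:growth},
\[
\lambda^{-n}\delta((\phi^*)^{\mp n}v)\le C'\big(\lambda^{-n}|w_0|+R\big),
\]
where $C'$ does not depend on $v$ or $n$. Letting $n\to\infty$ gives $d_\pm(qy,q\hg_vy)\le C'R+2\varepsilon/(\lambda-1)$. The lemma follows since $d\le d_++d_-$.
\end{proof}

\subsection{Displacement along the fibers}\label{S:along}

\begin{lemma}\label{L:height}
There is $C_1$ with the following property. If $v\in V$ satisfies $\dist(v,P)\le1$ and $\tg$ is an adapted lift of $g_v$, then
\[
\osc_{y\in\tY}\big(t(y,\tg y)-a_v(qy)\big)\le C_1(|v|+1).
\]
\end{lemma}

\begin{proof}
Changing the adapted lift adds a constant to $t(y,\tg y)$, so it suffices to treat one lift. We may assume that $v\neq0$.

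Let $R_0$ be such that every point of $V\otimes\R$ is within $R_0$ of $V$, and let $\Sigma$ be the finite set $\{s\in V:|s|\le2R_0+1\}$. Fix an adapted lift $\tg_s$ for each $s\in\Sigma$. For $\gamma\in\Pi$, equation \eqref{E:t1} gives
\[
t(\gamma y,\tg_s\gamma y)=t(\gamma y,\gamma z^{s(\gamma)}\tg_sy)=t(y,\tg_sy)+s(\gamma).
\]
Thus $t(y,\tg_sy)-a_s(qy)$ is a continuous $\Pi$-invariant function of $y$. Since $Y$ is compact and $\Sigma$ is finite, there is $B$ with
\begin{equation}\label{E:generator}
|t(y,\tg_sy)-a_s(qy)|\le B,\qquad s\in\Sigma,\ y\in\tY.
\end{equation}

Put $N=\lceil|v|\rceil$. Choose $v_0=0,v_1,\dots,v_N=v$ in $V$ with $|v_i-\frac iNv|\le R_0$. Then $s_i=v_i-v_{i-1}$ lies in $\Sigma$, and $\dist(v_i,P)\le R_0+1$. We use the adapted lift $\tg=\tg_{s_N}\cdots\tg_{s_1}$. Given $y\in\tY$, let $y_0=y$ and $y_i=\tg_{s_i}y_{i-1}$. The image of $y_i$ in $\hY$ is obtained from that of $y$ by $\hg_{v_i}$, so $d(qy,qy_i)\le D(R_0+1)$ by Lemma \ref{L:disp}. Applying \eqref{E:t2}, \eqref{E:generator} and \eqref{E:prim} in turn,
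\begin{align*}
t(y,\tg y)&=\sum_{i=1}^Nt(y_{i-1},y_i)+O(N)=\sum_{i=1}^Na_{s_i}(qy_{i-1})+O(N)\\
&=\sum_{i=1}^Na_{s_i}(qy)+O(N)=a_v(qy)+O(N).
\end{align*}
The implied constants do not depend on $v$ or $y$, and $N\le|v|+1$.
\end{proof}

The error in Lemma \ref{L:height} is linear in $v$, whereas conjugation by $F^n$ costs an amount that is independent of $v$. This yields an estimate that is uniform in $n$.

\begin{proposition}\label{P:model}
There is $C_2$ such that for all $w_0\in P$ and all $n\ge0$,
\[
\osc_{y\in\hY}\big(a_{w_0}(q\hF^ny)-a_{(\phi^*)^nw_0}(qy)\big)\le C_2|w_0|.
\]
\end{proposition}

\begin{proof}
Fix $n$ and $w_0$. By \eqref{E:t1}, and since $\tF$ commutes with $z$ and normalizes $\Pi$, the continuous function
\[
(y,y')\mapsto t(\tF^ny,\tF^ny')-t(y,y')
\]
descends to $\hY\times\hY$ and is invariant under the diagonal action of $\Lambda$. As $q$ is proper, the set of pairs with $d(qy,qy')\le D(1)$ is compact modulo $\Lambda$. Let $K_n$ bound the absolute value of the function on this set.

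Translations of the torus $(V\otimes\R)/V$ are recurrent, so there are integers $R_j\to\infty$ and $v_j\in V$ with $v_j-R_jw_0\to0$. Put $v_j'=(\phi^*)^nv_j$. For large $j$, both $v_j$ and $v_j'$ are within distance $1$ of $P$. Let $\tg'$ be an adapted lift of $g_{v_j'}$. Then $\tg=\tF^n\tg'\tF^{-n}$ is an adapted lift of $g_{v_j}$. By Lemma \ref{L:disp} we have $d(qy,q\tg'y)\le D(1)$, and therefore
\[
|t(\tF^ny,\tg\tF^ny)-t(y,\tg'y)|=|t(\tF^ny,\tF^n\tg'y)-t(y,\tg'y)|\le K_n
\]
for all $y\in\tY$. Applying Lemma \ref{L:height} to $\tg$ and to $\tg'$, we find
\[
\osc_{y\in\hY}\big(a_{v_j}(q\hF^ny)-a_{v_j'}(qy)\big)\le2K_n+C_1(|v_j|+|v_j'|+2).
\]
Evaluate the function on the left at two fixed points, divide the difference by $R_j$, and let $j\to\infty$. Since $a_v$ is linear in $v$, this bounds the oscillation in the statement by $C_1(|w_0|+|(\phi^*)^nw_0|)$. Now use \eqref{E:P}.
\end{proof}

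\section{Obstruction: Estimates on the surface}

We keep the assumptions of Section \ref{S:model}. Put $W=a_w$, and for $n\ge0$ define
\[
b_n=\zeta^{-n}W\circ\tf^n-W.
\]
Since $\phi^*w=\zeta w$, this function is $\Lambda$-invariant, and we regard it as a continuous function on $S$. It satisfies
\begin{equation}\label{E:cocycle}
b_{n+1}=\zeta^{-1}b_n\circ f+b_1.
\end{equation}
We first deduce from Proposition \ref{P:model} that the functions $b_n$ have bounded oscillation, and then show that this is impossible.

\subsection{Transfer to the pseudo-Anosov map}
No semiconjugacy from $F$ to $f$ is available, so we compare the two maps through their action on a loop. An \textbf{axis} of $\gamma\in\Lambda\setminus\{1\}$ is a geodesic line that is translated by $\gamma$. The following lemma, proved in Appendix \ref{A:convex}, says that straightening a loop increases the oscillation of $a_{w_0}$ along it by at most a constant.

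\begin{lemma}\label{L:straighten}
For every $w_0\in H^1(S;\R)$ there is $C(w_0)$ with the following property. Let $\gamma\in\Lambda\setminus\{1\}$, let $L$ be an axis of $\gamma$ for the metric $d$, and let $B\subset\tS$ be nonempty, connected and $\gamma$-invariant. Then
\[
\osc_La_{w_0}\le\osc_Ba_{w_0}+C(w_0).
\]
\end{lemma}

\begin{proposition}\label{P:surface}
We have $\sup_{n\ge0}\osc_Sb_n<\infty$.
\end{proposition}

\begin{proof}
Fix a nontrivial element $\gamma$ of the commutator subgroup of $\Lambda$. Choose a path in $\hY$ from a point $y$ to $\gamma y$, and let $B\subset\hY$ be the union of its translates under $\langle\gamma\rangle$. Every cohomology class vanishes on $\gamma$, so there is $C_3$ such that $\osc_B(a_{w_0}\circ q)\le C_3|w_0|$ for all $w_0\in H^1(S;\R)$.

The set $B_n=q(\hF^nB)$ is connected and invariant under $f_*^n(\gamma)$. For $w_0\in P$, Proposition \ref{P:model} gives
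\[
\osc_{B_n}a_{w_0}\le C_2|w_0|+C_3|(\phi^*)^nw_0|,
\]
which is bounded in $n$ by \eqref{E:P}. Let $L$ be an axis of $\gamma$ for $d$. Since $\tf$ takes geodesics to geodesics, $\tf^nL$ is an axis of $f_*^n(\gamma)$. Applying Lemma \ref{L:straighten} to $\operatorname{Re}w$ and to $\operatorname{Im}w$, we find $C_4$ such that
\[
\osc_{\tf^nL}W\le C_4,\qquad n\ge0.
\]

The line $L$ projects to a closed geodesic, so by \ref{P2} it contains a compact straight segment $J$ that is not vertical. On this segment, $\osc_Jb_n\le C_4+\osc_JW$. By \ref{P2} again, there is $\ell$ such that each point of a dense subset of $S$ has a lift $x$ that is joined to some $x'\in J$ by a vertical path of length at most $\ell$. The map $\tf$ contracts vertical paths, so $d(\tf^nx,\tf^nx')\le\ell$ for all $n\geq0$. By \eqref{E:prim},
\[
|b_n(x)-b_n(x')|\le2C|w|(\ell+1).
\]
Since $b_n$ is continuous, its oscillation on $S$ is bounded independently of $n$.
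\end{proof}

\subsection{Eigenvalues of modulus one}
Unbounded deviations attached to eigenvalues of modulus one are known in the setting of substitutions, see \cite{BBH}. We give a direct proof of the statement we need, which combines the Gottschalk--Hedlund averaging argument with a version of Hopf's argument.

\begin{proof}[Proof of Theorem \ref{T:negative}]
Let $\bar b_n=b_n-\int b_n\,dm$. By Proposition \ref{P:surface} this sequence is bounded in $L^2(S,m)$, and by \eqref{E:cocycle} it satisfies $\bar b_{n+1}=\zeta^{-1}\bar b_n\circ f+\bar b_1$. Any weak limit point $b$ of the averages $\frac1N\sum_{n=1}^N\bar b_n$ therefore satisfies
\[
b=\zeta^{-1}b\circ f+\bar b_1.
\]
Lift $b$ to $\tS$ and put $H=W+b\in L^2_{\rm loc}(\tS)$. Almost everywhere,
\begin{equation}\label{E:H}
H\circ\gamma=H+w(\gamma)\quad(\gamma\in\Lambda),\qquad\zeta^{-1}H\circ\tf=H+\int b_1\,dm.
\end{equation}

For almost every $x\in\tS$ the horizontal leaf through $x$ is a complete line. For $s>0$ let $x_s^+$ and $x_s^-$ be the two points of this line at distance $s$ from $x$, in either order. By \eqref{E:H} the integrand in
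\[
\mathcal E(s)=\int_S\big(|H(x_s^+)-H(x)|^2+|H(x_s^-)-H(x)|^2\big)\,dm(x)
\]
is a well defined function on $S$. The map $f$ preserves $m$ and stretches horizontal leaves by $\lambda$. Since $|\zeta|=1$, the second identity in \eqref{E:H} gives
\[
\mathcal E(\lambda s)=\mathcal E(s).
\]

We claim that $\mathcal E(s)\to0$ as $s\to0$. This is clear if $b$ is replaced by a continuous function on $S$, since $H$ is then uniformly continuous. The horizontal flow on the orientation double cover of the foliation preserves area, so
\[
\int_S\big(|\beta(x_s^+)|^2+|\beta(x_s^-)|^2\big)\,dm(x)=2\int_S|\beta|^2\,dm,\qquad\beta\in L^2(S,m).
\]
The claim follows by approximating $b$ in $L^2$ by continuous functions.

Consequently $\mathcal E(s)=\mathcal E(\lambda^{-n}s)\to0$, so $\mathcal E$ vanishes identically. The same argument applies to the vertical foliation. Thus both partial derivatives of $H$ vanish, as distributions, in every flat chart. The complement of the cone points in $\tS$ is connected, so $H$ is almost everywhere constant. The first identity in \eqref{E:H} now gives $w=0$, a contradiction.
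\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:reduction} and Proposition \ref{P:positive}, condition (i) implies (ii) and the last assertion. Clearly (ii) implies (iii), and (iii) implies (iv).

Assume (iv). By Lemma \ref{L:reduction}, a group $\langle V',\Phi^k\rangle$ with $V'\otimes\R=V\otimes\R$ is realized on a model. The class $\phi^k$ is pseudo-Anosov, so by Theorem \ref{T:negative} the map $(\phi^*)^k$ has no eigenvalue of modulus one on $V\otimes\R$. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:commuting}]
In every genus at least $2$ there is a pseudo-Anosov class $\phi$ that acts trivially on homology \cite{Thu}. Let $\Phi$ be any lift of $\phi$, and let $\Psi$ be the vertical twist given by any nonzero $v\in H^1(S;\Z)$. By Lemma \ref{L:bundlemap} these classes commute, and by \eqref{E:exact} they generate a copy of $\Z^2$. Commuting representatives of $\Phi^k$ and $\Psi^l$ would realize the group $\langle\Z lv,\Phi^k\rangle$. Since $(\phi^k)^*v=v$, this contradicts Theorem \ref{T:negative}.
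\end{proof}

\begin{proof}[Proof of Corollary \ref{C:flat}]
Represent the classes $\Phi$ and $\Psi$ of the previous proof by diffeomorphisms $F$ and $G_u$, as in Lemma \ref{L:bundlemap}. Their commutator is $G_{u\circ f-u}$. The map $u\circ f-u$ is null-homotopic, so the commutator is smoothly isotopic to the identity. The isotopy defines a smooth $X$-bundle $E$ over the torus whose monodromy is an isomorphism onto $\langle\Phi,\Psi\rangle$.

Suppose that a pullback of $E$ to a finite cover were fiber homotopy equivalent to a topologically flat bundle with compact manifold fiber $Y$. The equivalence makes $Y$ a model, and the holonomy realizes a finite index subgroup of $\langle\Phi,\Psi\rangle$ on $Y$. This contradicts Theorem \ref{T:commuting}.
\end{proof}

\begin{example}\label{Ex:Salem}
Let $S$ have genus $2$ and let $V=H^1(S;\Z)$. For a symmetric integer $2\times2$ matrix $Q$, the matrix
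\[
\begin{pmatrix}0&-I\\ I&Q\end{pmatrix}
\]
is symplectic. Its eigenvalues are the numbers $\xi$ for which $\xi+\xi^{-1}$ is an eigenvalue of $Q$. By a theorem of Papadopoulos \cite{Pap} it is induced by a pseudo-Anosov class. Let $\Phi$ be a lift of this class and put $A=\langle V,\Phi\rangle\cong\Z^4\rtimes\Z$.

If $Q=3I$, the matrix is hyperbolic and $A$ is realized. If $Q=\left(\begin{smallmatrix}2&1\\1&-1\end{smallmatrix}\right)$, the characteristic polynomial is the Salem polynomial $\xi^4-\xi^3-\xi^2-\xi+1$, which has two roots of modulus one. So $A$ is not virtually realized on any model. Nevertheless, every abelian subgroup of this $A$ is realized by diffeomorphisms of $X$. Indeed, no eigenvalue is a root of unity, so an abelian subgroup is either infinite cyclic or contained in $V$, and $V$ is realized by smooth gauge transformations.
\end{example}

\appendix

\section{Straightening loops}\label{A:convex}

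We prove Lemma \ref{L:straighten} using a second flat metric, in which the sets between two levels of $a_{w_0}$ have convex components.

\begin{proof}[Proof of Lemma \ref{L:straighten}]
Write $a=a_{w_0}$. We may assume that $w_0\ne0$ and that $a$ is bounded on $B$. Since $B$ is $\gamma$-invariant, this forces $w_0(\gamma)=0$.

Let $\omega$ be the holomorphic $1$-form, for the complex structure of the fixed hyperbolic metric, whose real part is the harmonic representative of $w_0$. The flat metric $|\omega|$ has cone angles in $2\pi\mathbb N$, so its lift to $\tS$ is CAT(0). In flat charts, $a$ is the horizontal coordinate up to a constant.

Choose a compact interval $I\supset a(B)$ of length $\osc_Ba+1$, and let $Z$ be the component of $a^{-1}(I)$ that contains $B$. It is closed and $\gamma$-invariant. We check that $Z$ is locally convex for $|\omega|$. This is clear at a point $x$ for which $a(x)$ is interior to $I$. Otherwise, let $2\pi k$ be the cone angle at $x$, with $k\geq1$. In polar coordinates at $x$ we have $a-a(x)=r\cos\vartheta$. A small ball around $x$ therefore meets $Z$ in $k$ closed sectors of angle $\pi$, separated by gaps of angle $\pi$. Each sector is convex, and the geodesic between points in different sectors consists of two radii through $x$. So the intersection is convex.

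It follows that $Z$ is convex \cite[Proposition II.4.14]{BH}. A nonempty closed convex set that is invariant under a hyperbolic isometry of a complete CAT(0) space contains an axis of it \cite[Chapter II.6]{BH}. Hence $Z$ contains an axis $L'$ of $\gamma$ for $|\omega|$, and
\[
\osc_{L'}a\le\osc_Ba+1.
\]

The lines $L$ and $L'$ are quasi-geodesics for the hyperbolic metric, with constants that depend only on $d$ and $\omega$. Both join the two fixed points of $\gamma$ at infinity. By the Morse lemma \cite[Chapter III.H.1]{BH}, their Hausdorff distance is bounded independently of $\gamma$. Since $a$ is Lipschitz for the hyperbolic metric, the lemma follows.
\end{proof}

\end{document}
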